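\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ka}{K_{\alpha}}
\newcommand{\mua}{\mu_{\alpha,\beta}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{A short proof of the Weyl asymptotics\\ for Hanoi attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The estimate of Alonso Ruiz and Freiberg for the eigenvalue counting function
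on Hanoi attractors is given an elementary, self-contained proof. A covering
lemma and a dimension count replace Dirichlet--Neumann bracketing and the
scaling analysis of energy and measure. The resulting constants are absolute,
and the upper bound is uniform in the measure.
\end{abstract}

\tableofcontents

\section{Introduction}

On a fractal, a Laplacian is usually specified through an energy form and a
measure, and one of the first things to ask is how fast its eigenvalues grow.
For the Sierpi\'nski gasket, the number of eigenvalues below $x$ has order
$x^{\log 3/\log 5}$, see~\cite{FS92}. The corresponding exponent was found for
p.c.f.\ self-similar sets in~\cite{KL93} and for more general self-similar
sets in~\cite{Kaj10}.

\medskip

The \emph{Hanoi attractor}, or stretched Sierpi\'nski gasket, arises when the
cells of the gasket are pulled apart and reconnected by line segments. This
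destroys self-similarity, yet Alonso Ruiz and Freiberg~\cite{AF} proved that
the exponent survives. Later, the set was treated as a fractal quantum graph
in~\cite{AKT}, its completely symmetric resistance forms were determined
in~\cite{AFK}, and Hauser extended the eigenvalue estimate to a class of these
forms~\cite{Hau17} and to other stretched fractals~\cite{Hau18b}.

\medskip

The proof in~\cite{AF} and the one in~\cite{Hau17} both rest on
Dirichlet--Neumann bracketing in the style of~\cite{Kaj10}. They set up
auxiliary operators on cells and on segments, work out how energy and measure
rescale, prove a Poincar\'e inequality uniformly over the cells, and count the
eigenvalues of the segments separately. Our aim is a proof that needs none of
these steps.

\medskip

Let us describe the set. Fix $\alpha\in(0,1/3)$, put $\A:=\{1,2,3\}$ and let
$V_0:=\{p_1,p_2,p_3\}\subset\R^2$ be the vertex set of an equilateral triangle
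with unit sides. For $\{i,j,k\}=\A$ let
\[
G_i(y):=p_i+\frac{1-\alpha}{2}(y-p_i),\qquad e_i:=[G_j(p_k),G_k(p_j)],
\]
the latter being a closed segment. The Hanoi attractor $\Ka$ is the unique
nonempty compact set with
\begin{equation}\label{eq:K}
\Ka=\bigcup_{i\in\A}\big(G_i(\Ka)\cup e_i\big).
\end{equation}
(In~\cite{AF} the $e_i$ appear as images of $\Ka$ under three further affine
maps of rank one.) For $w\in\A^m$, $m\geq0$, write
$G_w:=G_{w_1}\circ\dots\circ G_{w_m}$. We call $K_w:=G_w(\Ka)$ an
\emph{$m$-cell} and the points $G_w(p_i)$ its \emph{corners}. For $k\geq1$,
the $3^k$ segments $G_w(e_i)$ with $w\in\A^{k-1}$ are the \emph{wires of level
$k$}. They have length
\[
d_k:=\alpha\Big(\frac{1-\alpha}{2}\Big)^{k-1}.
\]

Iterating~\eqref{eq:K} exhibits $\Ka$ as the union of the $m$-cells and the
wires of level at most $m$. The $m$-cells are pairwise disjoint, and these
wires touch them only at their endpoints, which are corners. Distinct wires
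are disjoint, and no wire meets $V_0$. Let $V_m$ consist of the corners of the
$m$-cells together with the wires of level at most $m$. These sets increase to
a set $V_*$, and $V_*\cap K_w=G_w(V_*)$ is dense in $K_w$ for every word $w$.

\medskip

In Section~2 we construct the energy of~\cite{AF} and prove the one estimate
on which the argument depends: $\Ka$ is covered by at most $4\cdot3^m$ sets on
each of which a function of unit energy varies by $O((3/5)^{m/2})$. Section~3
introduces the measures $\mua$ and the Laplacians. Section~4 contains the
proof of the following result.

\begin{thm}\label{thm:intro}
Let $0<\alpha<1/3$ and $0<\beta<\frac{2}{3(1-\alpha)}$. The Dirichlet and
Neumann eigenvalue counting functions in $L^2(\Ka,\mua)$ satisfy
\[
\frac{1}{243}\,x^{\frac{\log3}{\log5}}\leq N_D(x)\leq N_N(x)
\leq 120\,x^{\frac{\log3}{\log5}}\qquad\text{for all }x\geq625.
\]
\end{thm}

This contains the main theorem of~\cite{AF}, including its two-term form
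(Theorem~\ref{thm:main} below). For the upper bound we mark one point in each
set of the covering. Functions with Rayleigh quotient at most $x$ that vanish
at the marked points satisfy $\norm{u}_\infty^2\leq 36(3/5)^mx\norm{u}_2^2$,
and the constant in such an inequality bounds the dimension of any space on
which it holds. Therefore
\[
N_N(x)\leq4\cdot3^m+36(3/5)^mx,
\]
and it remains to take $5^m\approx x$. Only the total energy and the total
mass enter here, so the lack of self-similarity causes no difficulty.

\medskip

The ingredients have the following origins. The form and its harmonic
extension come from~\cite{AF}, and chaining along nested cells is standard,
see~\cite{Kig01}. The dimension count is the argument behind a theorem of
Grothendieck~\cite{Gro54}, as given in~\cite[Theorem 5.2]{Rud91}; Li~\cite{Li80}
used such a count for eigenvalues on manifolds. On resistance spaces, the
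closest statement we know is $N_N(x)\leq1+\frac x2\operatorname{diam}_R$, which
is deduced in~\cite{HIMP} from a trace identity of Kasue and corresponds to
$m=0$ above. For eigenvalue counting by nets see~\cite{Pes19}, and for bounds
on graphs that are uniform in the measure see~\cite{LSS}. Our lower bound is
the usual test function argument, applied to the functions with which
resistances are estimated in~\cite[Lemma 4.3]{Hau17}. The simplification comes
from combining the covering with the dimension count. No result of the papers
just cited is assumed: apart from textbook analysis, everything is proved
below.

\section{Energy and Dirichlet form on the Hanoi attractor}

\subsection{Approximating forms}

Let $\rho_0:=1$ and $\rho_n:=\prod_{k=1}^n\frac{3}{5+3d_k}$. From
$\sum_kd_k=\frac{2\alpha}{1+\alpha}<1$ we obtain
$1\leq\prod_{k\leq n}(1+\frac35d_k)\leq e^{3/5}<2$, and so
\begin{equation}\label{eq:rho}
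\frac12\Big(\frac35\Big)^n\leq\rho_n\leq\Big(\frac35\Big)^n.
\end{equation}
Write $Q(u):=\sum_{i<j}(u(p_i)-u(p_j))^2$. For a wire $e=[y,z]$ put
$u_e(t):=u((1-t)y+tz)$, $t\in[0,1]$.

\begin{defn}
Let $\D_n$ be the space of those $u\colon V_n\to\R$ for which $u_e$ is
continuous on $[0,1]$ and lies in $H^1(0,1)$ whenever $e$ has level at most
$n$. On this space set
\begin{equation}\label{eq:En}
\E_n[u]:=\frac1{\rho_n}\sum_{w\in\A^n}Q(u\circ G_w)
+\sum_{k=1}^n\frac1{\rho_kd_k}\sum_{e\text{ of level }k}\ \int_0^1\abs{u_e'}^2\,dt.
\end{equation}
\end{defn}

These are the renormalized forms of~\cite[Section 2.2]{AF}, where $\rho_n$ and
$\rho_kd_k$ are called $\rho_n^d$ and $\rho_k^c$. We omit restrictions to
$V_n$ from the notation.

\subsection{Harmonic extension}

\begin{prop}\label{prop:ext}
We have $\E_n[u]\leq\E_{n+1}[u]$ for all $u\in\D_{n+1}$. Moreover, there is a
linear extension map $\D_n\to\D_{n+1}$ for which equality holds, and such that
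the new values in each $n$-cell are convex combinations of the values at its
corners.
\end{prop}

\begin{proof}
Wires of level at most $n$ contribute equally to both forms, so we may work in
one $n$-cell $K_w$. Put $d:=d_{n+1}$ and $a_{ij}:=u(G_{wi}(p_j))$; the corner
values of $K_w$ are the $a_{ii}$. By Cauchy--Schwarz, the cell contributes to
$\E_{n+1}[u]$ at least
\[
\frac1{\rho_{n+1}}\Big[\sum_iQ(u\circ G_{wi})+\frac1d\sum_{i<j}(a_{ij}-a_{ji})^2\Big],
\]
with equality if $u$ is affine on the three new wires. The bracket is the
energy of three triangles of unit resistors, joined in pairs by resistors $d$.
We minimize it for fixed $a_{ii}$ with the $\Delta$--$Y$ rule, by which a
triangle with sides $r$ is equivalent to a star with arms $r/3$. The three
triangles become stars whose centers form a triangle with sides $\frac23+d$.
The network is thus equivalent to a star with arms
$\frac13+\frac13(\frac23+d)$, hence to a triangle with sides
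$\frac{5+3d}{3}=\rho_n/\rho_{n+1}$. So the minimal contribution is
$\rho_n^{-1}Q(u\circ G_w)$, as required. The partial derivatives of the
bracket in the six free variables vanish at
\[
a_{ij}=\frac{(2+3d)a_{ii}+2a_{jj}+a_{kk}}{5+3d},\qquad\{i,j,k\}=\A,
\]
and these values, interpolated affinely, define the extension.
\end{proof}

We may therefore define
\[
\E[u]:=\lim_{n\to\infty}\E_n[u]=\sup_n\E_n[u]
\]
and let $\F$ be the space of all $u\colon V_*\to\R$ with $u|_{V_n}\in\D_n$ for
every $n$ and $\E[u]<\infty$. Repeated extension turns $u\in\D_n$ into an
element of $\F$ of energy $\E_n[u]$, its \emph{harmonic extension}. On each
$n$-cell it stays between the smallest and the largest corner value.

\subsection{Covering lemma}

Given $m\geq0$, cut each wire of level $k\leq m$ into $2^{m-k}$ closed segments
of equal length. These segments and the $m$-cells will be called
\emph{$m$-pieces}. They cover $\Ka$, have diameter at most $2^{-m}$, and their
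number is
\begin{equation}\label{eq:count}
3^m+\sum_{k=1}^m3^k2^{m-k}\leq4\cdot3^m.
\end{equation}
In each piece $B$ we mark a point $z_B$: an endpoint if $B$ is a segment, a
corner if $B$ is a cell.

\begin{lemma}\label{lem:cover}
Each $u\in\F$ has a unique continuous extension to $\Ka$, and for every
$m$-piece $B$,
\begin{equation}\label{eq:osc}
\abs{u(y)-u(z_B)}\leq6\Big(\frac35\Big)^{m/2}\E[u]^{1/2},\qquad y\in B.
\end{equation}
\end{lemma}

\begin{proof}
Let $q:=\sqrt{3/5}<4/5$ and $c:=\E[u]^{1/2}$. Keep a single term in
$\E_k[u]\leq c^2$ and use~\eqref{eq:rho}, $d_k\leq1$ and Cauchy--Schwarz. This
shows that $u$ varies
\begin{itemize}
\item[(a)] by at most $cq^k$ between two corners of a $k$-cell,
\item[(b)] by at most $c\sqrt\theta\,q^k$ along a segment that makes up a
fraction $\theta$ of a wire of level $k$.
\end{itemize}
If $B$ is a segment, then (b) with $\theta=2^{k-m}\leq q^{2(m-k)}$
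gives~\eqref{eq:osc}.

Let $B$ be a cell and $y\in B\cap V_*$. If $y$ is interior to a wire, that wire
has level greater than $m$, and moving to an endpoint changes $u$ by at most
$cq^m$. We are then at a corner of an $n$-cell in $B$, for some $n\geq m$.
Every cell shares a corner with its parent, because $G_{vi}(p_i)=G_v(p_i)$.
Hence we reach $z_B$ with at most one move of type (a) at each of the levels
$n,n-1,\dots,m$, and
\[
\abs{u(y)-u(z_B)}\leq cq^m+\sum_{k\geq m}cq^k\leq6cq^m.
\]

Finally, choose $\delta_m>0$ smaller than the distance between any two
disjoint $m$-pieces. Pieces that meet have a common point in $V_*$, so for
$y,z\in V_*$,
\begin{equation}\label{eq:equi}
\abs{y-z}\leq\delta_m\quad\Longrightarrow\quad
\abs{u(y)-u(z)}\leq24\,q^m\E[u]^{1/2}.
\end{equation}
Thus $u$ is uniformly continuous and extends to $\Ka$. Since $B\cap V_*$ is
dense in $B$, both~\eqref{eq:osc} and~\eqref{eq:equi} pass to the extension.
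\end{proof}

From now on we regard $\F$ as a subspace of $C(\Ka)$, and we put
$\F^0:=\{u\in\F: u|_{V_0}=0\}$.

\subsection{Dirichlet form}

Call a Borel probability measure $\mu$ on $\Ka$ \emph{admissible} if it has
full support and $\mu(V_0)=0$. Then $\F$ embeds into $L^2(\Ka,\mu)$, whose norm
we denote by $\norm{\cdot}_2$.

\begin{thm}\label{thm:form}
For admissible $\mu$, the forms $(\E,\F)$ and $(\E,\F^0)$ are closed and
densely defined in $L^2(\Ka,\mu)$, and their domains are compactly embedded in
this space.
\end{thm}

\begin{proof}
The case $m=0$ of~\eqref{eq:osc} gives
$\norm u_\infty\leq\norm u_2+12\,\E[u]^{1/2}$. Together with~\eqref{eq:equi} and
the Arzel\`a--Ascoli theorem, this yields compactness. It also shows that a
Cauchy sequence $(u_j)$ in the form norm converges uniformly, and in $H^1$ on
each wire, to some $u$. For all $n$,
\[
\E_n[u-u_j]=\lim_{i\to\infty}\E_n[u_i-u_j]\leq\sup_{i\geq j}\E[u_i-u_j].
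\]
Hence $u\in\F$ and $\E[u-u_j]\to0$, and both forms are closed.

Given $f\in C(\Ka)$, keep its values at the corners and endpoints of the
$m$-pieces, interpolate affinely on the segments and extend harmonically. The
result $f_m\in\F$ equals $f$ on $V_0$, and on each $m$-piece $B$ it lies between
$\min_Bf$ and $\max_Bf$. So $f_m\to f$ uniformly. As $\mu(V_0)=0$, continuous
functions vanishing on $V_0$ are dense in $L^2(\Ka,\mu)$, and therefore so is
$\F^0$.
\end{proof}

\begin{rem}
Replacing $u$ by $(0\vee u)\wedge1$ increases no term of~\eqref{eq:En}, so these
are Dirichlet forms. We shall not need this fact, nor the theory of resistance
forms.
\end{rem}

\section{Measure and Laplacian}

\subsection{Measure}

Let $F_\alpha\subset\Ka$ be the self-similar Cantor set generated by
$G_1,G_2,G_3$, and let $\nu$ be its normalized Hausdorff measure. The sets
$F_\alpha\cap K_w$, $w\in\A^m$, are disjoint and congruent, so
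$\nu(K_w)=3^{-m}$. Next, weight the length measure on each wire of level $k$
by $\beta^{k-1}$, where $\beta>0$. The total mass $\sum_k3^k\beta^{k-1}d_k$ is
finite exactly when
\begin{equation}\label{eq:beta}
\beta<\frac{2}{3(1-\alpha)},
\end{equation}
and normalizing then gives a probability measure $\sigma_\beta$. The measure
of~\cite{AF} is
\[
\mua:=\tfrac12\nu+\tfrac12\sigma_\beta.
\]
That paper assumes $\beta<\big(\frac{2}{3(1-\alpha)}\big)^2$, which
implies~\eqref{eq:beta} since $\alpha<1/3$. All we use is that $\mua$ is
admissible and that
\begin{equation}\label{eq:mass}
\mua(K_w)\geq\tfrac12\,3^{-m},\qquad w\in\A^m.
\end{equation}

\subsection{Laplacian}

We rely on the following standard facts~\cite[Chapter 4]{Dav95}. A closed,
densely defined, non-negative form with compactly embedded domain determines a
non-negative self-adjoint operator with compact resolvent. By the minimax
principle, the number of its eigenvalues in $[0,x]$, counted with
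multiplicity, is finite and equals the largest dimension of a subspace of the
form domain on which the Rayleigh quotient is at most $x$.

By Theorem~\ref{thm:form} this applies to $(\E,\F)$ and $(\E,\F^0)$ for every
admissible $\mu$. The operators so obtained are $-\Delta_\mu^N$ and
$-\Delta_\mu^D$, where $\Delta_\mu^N$ is the \emph{Neumann} and $\Delta_\mu^D$
the \emph{Dirichlet Laplacian}.

\section{Spectral dimension}

Let $N_N(x)$ and $N_D(x)$ count the eigenvalues of $-\Delta^N_\mu$ and
$-\Delta^D_\mu$ in $[0,x]$. Thus
\begin{equation}\label{eq:minimax}
N_N(x)=\max\{\dim L: L\subseteq\F\text{ a subspace},\
\E[u]\leq x\norm u_2^2\text{ on }L\},
\end{equation}
and the same formula with $\F^0$ gives $N_D(x)$. In particular $N_D\leq N_N$.
Here is the main result in the form stated by Alonso Ruiz and Freiberg.

\begin{thm}[{\cite[Theorem 4.3]{AF}}]\label{thm:main}
Let $\mu=\mua$. For suitable positive constants $C_{\alpha,1}$,
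$C_{\alpha,\beta,1}$, $C_{\alpha,2}$, $C_{\alpha,\beta,2}$, $x_0$ and all
$x\geq x_0$,
\[
C_{\alpha,1}x^{\frac{\log3}{\log5}}+C_{\alpha,\beta,1}x^{\frac12}
\leq N_D(x)\leq N_N(x)\leq
C_{\alpha,2}x^{\frac{\log3}{\log5}}+C_{\alpha,\beta,2}x^{\frac12}.
\]
\end{thm}

The \emph{spectral dimension} $d_S$ is twice the growth exponent of the
counting functions, so we obtain:

\begin{cor}
$d_S(\Ka)=\log9/\log5$ for every $\alpha\in(0,1/3)$.
\end{cor}

\subsection{Spectral asymptotics}

\subsubsection*{Upper bound}

\begin{prop}\label{prop:upper}
For every admissible $\mu$, every $m\geq0$ and every $x>0$,
\[
N_N(x)\leq4\cdot3^m+36\Big(\frac35\Big)^mx.
\]
\end{prop}

\begin{proof}
Let $L$ attain the maximum in~\eqref{eq:minimax}, and let $L_0\subseteq L$
consist of the functions that vanish at the marked points of all $m$-pieces.
By~\eqref{eq:count}, $\dim L\leq4\cdot3^m+\dim L_0$. With $M:=36(3/5)^mx$,
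Lemma~\ref{lem:cover} gives
\[
u(y)^2\leq M\norm u_2^2\qquad\text{for all }u\in L_0,\ y\in\Ka.
\]
Take an $L^2$-orthonormal basis $f_1,\dots,f_\ell$ of $L_0$ and put
$S:=\sum_jf_j^2$. For fixed $y$, the function $u:=\sum_jf_j(y)f_j\in L_0$ has
$u(y)=\norm u_2^2=S(y)$. Hence $S(y)^2\leq MS(y)$, that is, $S\leq M$ on $\Ka$.
Integration yields $\ell=\int S\,d\mu\leq M$.
\end{proof}

\subsubsection*{Lower bound}

\begin{prop}\label{prop:lower}
For $\mu=\mua$ and every $m\geq0$ we have $N_D(5^{m+4})\geq3^m$.
\end{prop}

\begin{proof}
For $w\in\A^m$, the wires $G_{w1}(e_3)$, $G_{w1}(e_1)$ and $G_w(e_3)$ join the
three corners of $K_{w12}$ to one corner each of $K_{w11}$, $K_{w13}$ and
$K_{w21}$. Given $a=(a_w)\in\R^{\A^m}$, assign the value $a_w$ to these three
wires, for every $w$, and the value $0$ to the rest of $V_{m+2}$. Let
$u_a\in\F^0$ be the harmonic extension. It depends linearly on $a$.

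In $\E_{m+2}[u_a]$ all integrals vanish. Each of the cells $K_{w11}$, $K_{w13}$,
$K_{w21}$ has corner values $a_w,0,0$ in some order, and every other
$(m+2)$-cell has three equal corner values. Moreover $u_a\equiv a_w$ on
$K_{w12}$. By~\eqref{eq:rho} and~\eqref{eq:mass},
\[
\E[u_a]=\frac6{\rho_{m+2}}\sum_wa_w^2\leq12\Big(\frac53\Big)^{m+2}\sum_wa_w^2,
\qquad
\norm{u_a}_2^2\geq\frac{1}{2\cdot3^{m+2}}\sum_wa_w^2.
\]
So the $u_a$ form a subspace of $\F^0$ of dimension $3^m$ on which the Rayleigh
quotient is at most $24\cdot5^{m+2}<5^{m+4}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro} and~\ref{thm:main}]
Let $s:=\log3/\log5$, so that $5^s=3$, and let $x\geq625$. Choose $n\geq5$ with
$5^{n-1}\leq x<5^n$; then $3^{n-1}\leq x^s<3^n$. Proposition~\ref{prop:lower}
with $m=n-5$ and Proposition~\ref{prop:upper} with $m=n$ give
\[
\frac{x^s}{243}\leq3^{n-5}\leq N_D(x)\leq N_N(x)\leq40\cdot3^n\leq120\,x^s.
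\]
This is Theorem~\ref{thm:intro}. Since $s>1/2$, we have $x^{1/2}\leq x^s$, and
Theorem~\ref{thm:main} follows with
\[
C_{\alpha,1}=C_{\alpha,\beta,1}=\frac1{486},\qquad C_{\alpha,2}=120,\qquad
C_{\alpha,\beta,2}=1,\qquad x_0=625.\qedhere
\]
\end{proof}

\section{Conclusions and open problems}

The constants in Theorem~\ref{thm:main} can be chosen independently of $\alpha$
and $\beta$, and $\beta$ may take any value for which the weighted length of
the wires is finite. The last step of the proof also explains why no Weyl law
for the wires was needed: as long as the two leading constants may differ, the
terms of order $x^{1/2}$ can be absorbed into the leading ones. Our method says
nothing about the convergence of $N_D(x)x^{-\log3/\log5}$. Oscillations of
this ratio are the subject of~\cite{Hau18a}.

\medskip

Proposition~\ref{prop:upper} gives $N_N(x)\leq120\,x^{\log3/\log5}$ for all
$x\geq1$ and every admissible measure. Thus no choice of such a measure can
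raise the spectral dimension of $(\E,\F)$ above that of the Sierpi\'nski
gasket. By the proof of Proposition~\ref{prop:lower}, this maximal order of
growth is attained whenever all $m$-cells have mass at least $c\,3^{-m}$ for a
fixed $c>0$. We leave open the problem of describing all measures that attain
it.

\end{document}
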